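\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}\ }

\title{Synthetic Control Inference for Staggered Adoption\\ with Any Number of Units and Treated Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a test of linear hypotheses on treatment effects for synthetic controls with staggered adoption. The end-of-sample test of Cao, Lu and Wu is justified when the numbers of units and treated periods are fixed and the weights converge. For weakly dependent panels, our test controls size as the number $T$ of pre-treatment periods grows, uniformly over the number of treated periods, the adoption dates, the hypothesis and the weights. The number of units enters only through moment and mixing conditions. For hidden Markov panels with smooth errors, a tapered version estimates the null distribution at rate $\sqrt{\log T/T}$, whether or not that distribution is close to normal, and we prove that this is the exact minimax rate. We also show that stationarity and ergodicity, which suffice for a fixed horizon, cannot justify any consistent test at long horizons.
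\end{abstract}

\section{Introduction}

When a policy spreads from one jurisdiction to the next, the common pre-treatment sample ends with the first adopter. The treated part of the panel is then often as long as the untreated part, and there may be more units than periods. The annual panel that \citet{CLW} use to study board gender diversity policies has 27 countries and 17 years in all.

Write $N$ for the number of units, $T$ for the number of pre-treatment periods and $S$ for the number of later periods. \citet{CLW}, hereafter CLW, estimate all unit-by-period effects by synthetic control and test linear restrictions on them with the end-of-sample test of \citet{Andrews2003}. Their main result, Theorem 2.2 of that paper, states that the size converges to the nominal level as $T\to\infty$. It holds $N$ and $S$ fixed, assumes consistent weights and an invertibility condition, and gives no rate. The restrictions on $N$ and $S$ matter: we show that the size of their test can approach one if either is dropped.

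A normal approximation does not solve the problem. An average over many periods has a nearly normal error. An event-time average over a few adopters does not, however long the panel, and many parameters lie between these cases.

In this paper we give one test for all of these cases. We fit the weights on an early part of the pre-treatment sample and apply the stationary bootstrap to a later part. Theorem~\ref{thm:main} bounds the size error uniformly over $N$, $S$, the adoption dates, the number of restrictions and the weights. In particular, $S$ may be fixed, proportional to $T$, or arbitrarily larger than $T$. The weights need not converge, and invertibility is replaced by a condition that is necessary for identification.

We then ask how accurately the null distribution can be estimated over this whole range. The bootstrap distribution is a polynomial in the probability of continuing a block. We taper the coefficients of that polynomial. For hidden Markov panels with smooth errors and a scalar parameter, the result has Kolmogorov error of order $\sqrt{\log T/T}$ for every design (Theorem~\ref{thm:rate}). No method does better in the worst case (Theorem~\ref{thm:lower}).

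This work draws on two literatures. The first concerns inference for synthetic controls. The end-of-sample approach also appears in \citet{CD}. \citet{CWZ21} test sharp null hypotheses, and reach average effects when $T$ is much larger than $S$. \citet{Li} and \citet{CWZ26} study the average effect on one unit when both $T$ and $S$ diverge and the weights are consistent; the latter allow $N$ to grow. \citet{CFPT} cover staggered adoption, and obtain lower bounds on conditional coverage by bounding in-sample and out-of-sample errors separately. \citet{LX} rely on exchangeability across units. The procedure closest to ours is that of \citet{VB}, who already combine sample splitting with a block bootstrap. They treat one unit with bounded outcomes and $S$ proportional to $T$. Our contribution to this literature is a guarantee that does not require choosing an asymptotic regime for $S$ or for the parameter, together with the optimal rate.

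The second literature concerns resampling. The stationary bootstrap is due to \citet{PR94}, and \citet{CKW} use it to predict long-run averages. For independent data, the argument of \citet{BF} already gives consistency uniformly in the number of summands. Our taper extends the flat-top lag window of \citet{PR95} from a variance to an entire distribution, and the rate $\sqrt{\log T/T}$ is familiar from that setting. \citet{BY} and \citet{Bertail} reduce the bias of resampling distributions by extrapolation. Their analysis rests on Edgeworth expansions, which are unavailable here because there may be no normal limit. We use instead the operator representation of characteristic functions due to \citet{Nagaev}.

Section 2 presents the method and the main theorems. Section 3 examines what cannot be improved, and Section 4 concludes. Appendix A contains the proofs. Appendix B verifies the assumptions in factor models.

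\section{Synthetic Control Inference over the Whole Range of Designs}

In this section we define a class of estimators that includes the one of CLW, and give two ways to obtain critical values. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_b$ for the $L^b$ norm of a random variable, and $\iota$ for the $N$-vector of ones.

\subsection{A Rubin model}

We observe $Y_t=(y_{1,t},\dots,y_{N,t})'$ for $t=1,\dots,T+S$. Adoption dates are non-random and later than $T$, and treatment is never reversed. Let $Y_t(0)$ be the untreated outcomes, and let the vector $\tau$ list the effects in all treated cells. Then
\[
Y_t=Y_t(0)\quad(t\le T),\qquad Y_{T+s}=Y_{T+s}(0)+A_s\tau\quad(1\le s\le S),
\]
where the zero-one matrix $A_s$ places the effects of period $T+s$ in the rows of the treated units. Thus $\sum_sA_s'A_s=I$. The effects are unrestricted. The parameter of interest is $\gamma=C\tau\in\R^r$ for a known matrix $C$, and we test
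\[
H_0:C\tau=d.
\]
Examples are an event-time average effect, the whole path of such averages, a comparison of two policies, and the average over all treated cells.

We decompose the untreated outcomes as
\[
Y_t(0)=\mu+\eta_t\iota+X_t,\qquad \iota'X_t=0.
\]
Here $\mu$ contains unit effects, the scalar time effect $\eta_t$ is arbitrary, and $X_t$ is strictly stationary with mean zero and covariance matrix $\Sigma$. Factors with heterogeneous loadings are part of $X_t$.

\subsection{An identification assumption}

We call $r\times N$ matrices $H_1,\dots,H_S$ \emph{admissible weights} if
\begin{equation}\label{eq:adm}
H_s\iota=0\ \text{ for all }s,\qquad \sum_{s=1}^SH_sA_s=C.
\end{equation}

\begin{assumption}\label{as:id}
(Identification) $CA_s'\iota=0$ for every $s$ such that all units are treated at $T+s$.
\end{assumption}

The assumption is vacuous if some unit is never treated. It is also necessary. If it fails at $s$, adding a constant to every effect in period $T+s$ and subtracting it from $\eta_{T+s}$ changes $\gamma$ but not the data.

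Under Assumption~\ref{as:id}, admissible weights exist. Let the rows of $W_s$ be any synthetic control weights on the units still untreated at $T+s$, with $W_s=0$ if there are none. Then $H_s=CA_s'(I-W_s)$ satisfies \eqref{eq:adm}.

CLW make a different choice. Row $i$ of their matrix $\widehat B$ holds the convex least-squares weights of unit $i$ on all other units, fitted with an intercept. With $\widehat M=(I-\widehat B)'(I-\widehat B)$, their estimator uses
\begin{equation}\label{eq:clw}
H_s=C\Big(\sum_{j=1}^SA_j'\widehat MA_j\Big)^{-1}A_s'\widehat M.
\end{equation}
These weights are admissible when the inverse exists. It can fail to exist despite never-treated units, for instance when two treated units are each other's synthetic control and no other unit uses them.

\subsection{Estimation of parameters of interest}

We fit the weights on periods $1,\dots,T_0$. The last $n\le T-T_0$ pre-treatment periods form the \emph{calibration sample}, whose mean is $\bar Y$. The estimator is
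\[
\widehat\gamma=\sum_{s=1}^SH_s(Y_{T+s}-\bar Y).
\]

\begin{assumption}\label{as:main}
(a) The weights are admissible and are measurable functions of $X_1,\dots,X_{T_0}$.

(b) There is a nonincreasing function $Q\ge1$ on $(0,1)$ such that $\Pr(|v'X_0|>Q(u)\|v'X_0\|_2)\le u$ for all $v\in\R^N$ and all $u$.

(c) The strong mixing coefficients of $\{X_t\}$ are bounded by numbers $m_k\le1$, $k\ge1$. With $m_0=1$ and $\Theta_k=\int_0^{m_k}Q(u)^2du$, we have $\Theta=\sum_{k\ge0}\Theta_k<\infty$.
\end{assumption}

Part (a) allows any fitting method that is unaffected by common time effects, as least squares with weights summing to one is. Parts (b) and (c) are the condition of \citet{DMR}, imposed on every linear combination of units. They hold if $\|v'X_0\|_b\le\kappa\|v'X_0\|_2$ for some $b>2$ and $\sum_km_k^{1-2/b}<\infty$. If dependence has finite range, a square-integrable $Q$ is enough.

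Let $\beta$ be the total variation distance between the joint law of $(X_t)_{1\le t\le T_0}$ and $(X_t)_{t>T-n}$ and the product of their marginal laws. For non-random weights, $\beta=0$. In the Gaussian models of Appendix B, $\beta$ decays geometrically in the gap $T-n-T_0$. A gap proportional to $T$ then allows exponentially many serially correlated components and any number of serially independent ones.

Put $G_{T+s}=H_s$, and $G_t=-n^{-1}\sum_sH_s$ in the calibration periods. Define
\[
V=\sum_{t=T-n+1}^{T+S}G_tX_t,\qquad \sigma^2=\sum_{t=T-n+1}^{T+S}\operatorname{tr}(G_t\Sigma G_t').
\]
Let $\widehat\sigma^2$ be the same sum with $\Sigma$ replaced by the sample covariance matrix of $Y_t$ in the calibration sample, with divisor $n$. Let $F$ be the distribution function of $\|V\|$, computed with the weights held fixed.

\begin{lemma}\label{lem:est}
For admissible weights, $\widehat\gamma-\gamma=V$. If the weights are non-random and Assumption~\ref{as:main} holds, then $E[V]=0$ and $E\|V\|^2\le8\Theta\sigma^2$.
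\end{lemma}

That is, the choice of weights affects precision, and the task of inference is to estimate $F$.

\subsection{Inference methods}

Arrange the calibration sample on a circle and generate $Y_1^*,\dots,Y_{n+S}^*$ as follows. Start at a uniformly chosen period. At each step, restart at a uniformly chosen period with probability $p$, and otherwise move to the next period. Put
\[
V^*=\sum_{s=1}^SH_s\Big(Y^*_{n+s}-\frac1n\sum_{t=1}^nY_t^*\Big).
\]
Let $E^*$ denote expectation given the data, $\widehat F$ the conditional distribution function of $\|V^*\|$, and $\widehat q$ its $(1-\alpha)$-quantile. For a margin $\delta\ge0$, we reject $H_0$ if
\begin{equation}\label{eq:test}
\|\widehat\gamma-d\|>\widehat q+\delta\widehat\sigma.
\end{equation}
When $S$ is small relative to $1/p$, the resampled treated periods usually form one pre-treatment window, as in the end-of-sample test. When $S$ is large, they consist of many windows.

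\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{as:id} and~\ref{as:main} hold, and $p=p_n$ satisfies $p_n\to0$ and $np_n^2\to\infty$. There is a sequence $\epsilon_n\to0$, depending only on $Q$, $\{m_k\}$ and $\{p_n\}$, such that the following hold for all $N$, $S$, $r$, $C$, adoption dates and weights.

(a) With probability at least $1-\epsilon_n-\beta$, we have $|\widehat\sigma-\sigma|\le\epsilon_n\sigma$ and
\[
F(x-\epsilon_n\sigma)-\epsilon_n\le\widehat F(x)\le F(x+\epsilon_n\sigma)+\epsilon_n\quad\text{for all }x.
\]

(b) If $\delta\ge2\epsilon_n$, then under $H_0$ the test \eqref{eq:test} rejects with probability at most $\alpha+2\epsilon_n+\beta$.

(c) Suppose $F(x+\epsilon\sigma)-F(x-)\le\omega(\epsilon)$ for all $x$, all $\epsilon>0$ and all possible values of the weights. Then under $H_0$,
\[
\big|\Pr(\|\widehat\gamma-d\|>\widehat q)-\alpha\big|\le2\epsilon_n+\omega(\epsilon_n)+\beta.
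\]
\end{theorem}

Part (c) extends the conclusion of CLW to all designs. The size tends to $\alpha$ whenever $n\to\infty$, $\beta\to0$ and $\omega(0+)=0$. The last condition is a uniform version of their continuity assumption. Part (b) controls size without continuity, using any fixed $\delta>0$; \citet{AS} use a small margin in a similar way. By part (a), $\widehat q$ is within $\epsilon_n\sigma$ of the range of true quantiles at levels $1-\alpha\pm\epsilon_n$. Hence the test is consistent whenever $\|C\tau-d\|/\sigma\to\infty$ and $\beta\to0$.

Uniformity in $C$ also handles unit roots. The differenced panel has the same treated cells, and $\tau$ is a linear function of the differenced effects. If one unit is never treated, Theorem~\ref{thm:main} therefore applies whenever the \emph{differenced} panel satisfies Assumption~\ref{as:main}. This allows unit-specific drifts and stochastic trends without cointegration.

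In the setting of CLW, the bootstrap needs neither mixing nor sample splitting.

\begin{proposition}\label{prop:old}
Fix $N$, $S$ and $C$. Take $n=T$, fit the weights \eqref{eq:clw} on all $T$ periods, and let $p\to0$ and $np\to\infty$. Under the assumptions of Theorem 2.2 of CLW, in place of ours, the test with $\delta=0$ has limiting size $\alpha$, and $\widehat q^{\,2}$ has the same probability limit as their critical value.
\end{proposition}

\subsection{Inference at the optimal rate}

Now let $r=1$ and $\sigma>0$. Each restart breaks the serial dependence and so introduces bias. To remove it, note that the bootstrap characteristic function is a polynomial in $1-p$:
\[
E^*e^{i\lambda V^*}=\sum_{k\ge0}\widehat c_k(\lambda)(1-p)^k.
\]
We replace the geometric factors by a flat taper. Fix an infinitely differentiable $w:\R\to[0,1]$ that equals one on $[-1,1]$ and zero outside $[-2,2]$. For a bandwidth $D$ and $x\ge0$, let $\widetilde F(x)$ be the point of $[0,1]$ nearest to
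\begin{equation}\label{eq:taper}
\frac1\pi\int_{\R}\Big\{\sum_{k\ge0}w(k/D)\,\widehat c_k(\lambda)\Big\}\frac{\sin\lambda x}{\lambda}\,e^{-\lambda^2\widehat\sigma^2/(2n^2)}\,d\lambda.
\end{equation}

\begin{assumption}\label{as:rate}
There are constants $\rho\in(0,1)$, $a\ge1$ and $\kappa\ge1$ such that:

(a) $X_t$ is a function of the state at time $t$ of a stationary Markov chain on an arbitrary state space, whose transition operator $P$ satisfies $\|Pf\|_2\le\rho\|f\|_2$ for all mean-zero $f$.

(b) $\|v'X_0\|_{4a}\le\kappa\|v'X_0\|_2$ for all $v$.

(c) $|E\exp(i\sum_tv_t'X_t)|\le(1+\kappa^{-1}\sum_t\|v_t'X_t\|_2^2)^{-1}$ for every finite sequence $\{v_t\}$.
\end{assumption}

The chain is unobserved and is never estimated. Part (c) is a smoothness condition. Appendix B verifies all three parts in factor models, with constants free of $N$.

\begin{theorem}\label{thm:rate}
Suppose Assumptions~\ref{as:id}, \ref{as:main}(a) and~\ref{as:rate} hold. Let $n\ge2$ and $D=\lceil\log n/\log(1/\rho)\rceil$. There is a constant $K$, depending only on $\rho$, $a$, $\kappa$ and $w$, such that for all $N$, $S$, $C$, adoption dates and weights,
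\[
E\sup_{x\ge0}|\widetilde F(x)-F(x)|^a\le K\Big(\frac{\log n}{n}\Big)^{a/2}+\beta.
\]
Under $H_0$,
\[
\big|\Pr\big(\widetilde F(|\widehat\gamma-d|)>1-\alpha\big)-\alpha\big|\le K\Big(\frac{\log n}{n}\Big)^{a/(2a+2)}+\beta.
\]
\end{theorem}

That is, with four moments, $n$ proportional to $T$ and $\beta$ negligible, the reported $p$-value differs from the exact infeasible one by $O(\sqrt{\log T/T})$ in expectation. With moments of all orders, the size error is at most $T^{-1/2+o(1)}$.

\subsection{Implementation}

The procedure has three steps.

\begin{list}{}{}
\item[\textsc{Step 1.}] Choose $T_0$ and $n$, for example $\lfloor T/3\rfloor$ and $\lfloor T/2\rfloor$. Difference the panel first if stochastic trends are suspected.
\item[\textsc{Step 2.}] Fit admissible weights on the first $T_0$ periods, and compute $\widehat\gamma$ and $\widehat\sigma$.
\item[\textsc{Step 3.}] Simulate $V^*$ with $p=n^{-1/3}$, without refitting the weights, and apply \eqref{eq:test}. The ball of radius $\widehat q+\delta\widehat\sigma$ around $\widehat\gamma$ is a confidence set. Alternatively, compute \eqref{eq:taper}. The coefficients $\widehat c_k(\lambda)$ come from multiplying out the sample version of \eqref{eq:op} below up to degree $2D$, in $O((n+S)nD)$ operations for each $\lambda$.
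\end{list}

\section{Assessing the Limits of Inference}

In this section we show that a new critical value is needed, that restrictions on dependence and tails cannot be dropped, and that the rate is optimal. Most statements concern the \emph{two-unit design}. There $N=2$, $y_{2,t}(0)=0$, unit 1 is treated in all $S$ periods, $\gamma$ is its average effect, and $n=T$. The only admissible weights are $H_s=S^{-1}(1,-1)$. We write $y_t=y_{1,t}(0)$.

\subsection{The end-of-sample test}

The test of CLW uses $n=T$ and the full-sample weights \eqref{eq:clw}. In its simplest form, it compares $\|\widehat\gamma-d\|^2$ with the empirical $(1-\alpha)$-quantile of $\|\sum_sH_s(Y_{t+s}-\bar Y)\|^2$ over $t=1,\dots,T-S$. It is undefined for $S\ge T$.

\begin{proposition}\label{prop:fail}
(a) In the two-unit design with i.i.d.\ standard normal $y_t$ and $S<T$, the size of this test is at least
\[
\Pr\Big(\chi_1^2>\frac{T-S}{\alpha(T+S)}\Big).
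\]

(b) Let $S=1$, let only unit 1 be treated, and let all $y_{i,t}(0)$ be i.i.d.\ standard normal. For each $T\ge2$, the size of the test for the effect on unit 1 tends to one as $N\to\infty$.
\end{proposition}

The bound in (a) is about $0.30$ for $\alpha=0.05$ and $S=0.9T$, and tends to one as $S/T\to1$. Theorem~\ref{thm:main}(c) covers both examples with $\beta=0$.

\subsection{Dependence and tails}

It would be desirable to cover all $S$ assuming only stationarity, ergodicity and finite variance, as CLW do for fixed $S$. This is impossible.

\begin{theorem}\label{thm:imp}
Consider tests of $\gamma=0$ in the two-unit design.

(a) Let $S/T\to\infty$. Suppose that for every law satisfying Assumption~\ref{as:main} and every $\epsilon>0$, a sequence of tests has power tending to one uniformly over $\tau$ with $|\gamma|\ge\epsilon$. Then there is a single stationary ergodic process $y_t$, equal to Gaussian white noise plus an independent bounded mean-zero process, under which the rejection probability at $\tau=0$ has limit superior one.

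(b) Suppose a test has level $\alpha$ for every i.i.d.\ sequence $y_t$ with finite variance. For every $b$, there is a $\tau$ with $\gamma=b$ at which its power under i.i.d.\ standard normal $y_t$ is at most $e\alpha(1+T/S)$.
\end{theorem}

Part (b) adapts the argument of \citet{BS}.

\subsection{The rate}

\begin{theorem}\label{thm:lower}
Fix $\rho\in(0,1)$, $a\ge1$ and a sufficiently large $\kappa$. Take the two-unit design with $S=T$ and $\tau=0$. There is $c>0$ such that, for all large $T$ and every estimator $\check F$ based on the whole panel, some law satisfying Assumption~\ref{as:rate} has
\[
E\sup_{x\ge0}|\check F(x)-F(x)|\ge c\sqrt{\log T/T}.
\]
\end{theorem}

Theorems~\ref{thm:rate} and~\ref{thm:lower} together determine the minimax rate, including its logarithmic factor.

\section{Conclusion}

For weakly dependent panels, synthetic control inference under staggered adoption needs a long pre-treatment sample, but it needs no restriction on the horizon or on the identified linear hypothesis, and no convergence of the weights. Under Assumption~\ref{as:rate}, the null distribution can be estimated over all designs at the exact minimax rate $\sqrt{\log T/T}$.

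Two questions remain. The lower bound concerns the estimated null distribution, and we do not claim that our bound on the unconditional size error is optimal. We also have not determined the best rate under strong mixing alone or for several restrictions.

\appendix
\numberwithin{equation}{section}

\section{Proofs of Results}

We begin with a reduction for Theorems~\ref{thm:main} and~\ref{thm:rate}. Making the fitting sample independent of the later data changes the expectation of any $[0,1]$-valued variable by at most $\beta$. We may then condition on the fitting sample. It therefore suffices to treat non-random weights and $\beta=0$. If $\sigma=0$, then $V$, $V^*$ and $\widehat\sigma$ vanish almost surely and Theorem~\ref{thm:main} is immediate, so we scale to $\sigma=1$. Renumber the periods $T-n+1,\dots,T+S$ as $1,\dots,L$. Constants hidden in $\lesssim$, and constants $c>0$, depend only on the quantities allowed in the theorem being proved.

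Given vectors $g_1,\dots,g_L$, put $x_t=g_t'X_t$ and $\sigma_t=\|x_t\|_2$. For an interval $J=\{j+1,\dots,j+\ell\}$, put
\[
\xi_J=\sum_{t\in J}x_t,\qquad\sigma_J^2=\sum_{t\in J}\sigma_t^2,\qquad\zeta_u^0=\sum_{k=1}^\ell g_{j+k}'X_{u+k}\quad(0\le u<n).
\]
Each $\zeta_u^0$ has the law of $\xi_J$. Let $\zeta_u$ be the same sum with $u+k$ reduced modulo $n$ to $\{1,\dots,n\}$. The two differ for at most $\ell$ values of $u$. The average of the $\zeta_u$ is $\bar\zeta=(\sum_{t\in J}g_t)'\bar X$, where $\bar X=n^{-1}\sum_{t=1}^nX_t$. Define
\[
\phi_J(\lambda)=Ee^{i\lambda\xi_J},\qquad\widehat\phi_J(\lambda)=\frac1n\sum_ue^{i\lambda(\zeta_u-\bar\zeta)},\qquad\Delta_J=\widehat\phi_J-\phi_J.
\]
The restarts cut $\{1,\dots,L\}$ into a random partition $\mathcal J$ of intervals, each cut occurring independently with probability $p$. Since $\sum_tG_t=0$ and $G_t\iota=0$, the choice $g_t=G_t'v$ gives
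\begin{equation}\label{eq:boot}
E^*e^{i\lambda v'V^*}=E_{\mathcal J}\prod_{J\in\mathcal J}\widehat\phi_J(\lambda).
\end{equation}
Finally, put $h(\ell)=\sqrt{\ell/n}+\ell/n$ and $\psi(x)=e^{ix}-1-ix$. We use
\begin{equation}\label{eq:psi}
|\psi(x)|\le x^2/2,\qquad|\psi(x)-\psi(y)|\le|x-y|(|x|+|y|).
\end{equation}

\begin{lemma}\label{lem:wrap}
Let $b\ge1$, and suppose $\|\sum_tv_t'X_t\|_{2b}^2\lesssim\sum_t\|v_t'X_t\|_2^2$ for all finite sums. Then $\|\bar\zeta\|_{2b}\lesssim\sigma_J\sqrt{\ell/n}$ and
\[
\Big\|\Delta_J(\lambda)-\frac1n\sum_u\{\psi(\lambda\zeta_u^0)-E\psi(\lambda\zeta_u^0)\}\Big\|_b\lesssim h(\ell)\lambda^2\sigma_J^2.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\sum_{t\in J}\sigma_t\le\sqrt\ell\,\sigma_J$. The sum $\zeta_u$ splits into at most $2+\ell/n$ pieces that do not wrap around, so $\|\zeta_u\|_{2b}^2\lesssim(1+\ell/n)\sigma_J^2$. Both distributions are centered, so
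\[
\Delta_J(\lambda)=\frac1n\sum_u\psi(\lambda(\zeta_u-\bar\zeta))-E\psi(\lambda\xi_J).
\]
If $\ell\le n$, by \eqref{eq:psi} removing $\bar\zeta$ costs $O(\lambda^2\sigma_J^2\sqrt{\ell/n})$ in $L^b$, and replacing $\zeta_u$ by $\zeta_u^0$ costs $O(\lambda^2\sigma_J^2\ell/n)$. If $\ell>n$, every term has $L^b$ norm $O(\lambda^2\sigma_J^2\ell/n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
The identity and the mean follow from \eqref{eq:adm}. For the variance we use the inequality of \citet{Rio}. If real variables $U_1,U_2$ satisfy $\Pr(|U_j|>Q_j(u))\le u$ with $Q_j$ nonincreasing, and their strong mixing coefficient is at most $m$, then
\begin{equation}\label{eq:rio}
|E[U_1U_2]-E[U_1]E[U_2]|\le4\int_0^mQ_1Q_2.
\end{equation}
For complex variables the same holds with constant 16. Summing over pairs of periods gives $E(\sum_tx_t)^2\le8\Theta\sum_t\sigma_t^2$. Apply this to each coordinate of $V$.
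\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $v\in\R^r$ and let $g_t=G_t'v$. Then $\sum_t\sigma_t^2=v'\Omega v$, where $\Omega=\sum_tG_t\Sigma G_t'$ has trace one. In the first two steps, $\lambda=1$.

\step1 We bound the effect of making the blocks independent. Fix a partition and one of its intervals $J$, and let $J^+$ be the set of later periods. Telescoping gives
\[
e^{i\xi_J}-1=\sum_{t\in J}(e^{ix_t}-1)\prod_{k\in J,\,k<t}e^{ix_k},\qquad
e^{i\xi_{J^+}}-1=\sum_{u\in J^+}(e^{ix_u}-1)\prod_{k>u}e^{ix_k}.
\]
Term $t$ of the first sum depends on periods up to $t$ and has modulus at most $|x_t|$. Term $u$ of the second depends on periods from $u$ on and has modulus at most $|x_u|$. By \eqref{eq:rio},
\[
|\phi_{J\cup J^+}-\phi_J\phi_{J^+}|\le16\sum_{t\in J}\sum_{u\in J^+}\Theta_{u-t}\sigma_t\sigma_u.
\]
Apply this to the intervals in order, and average over $\mathcal J$. Two periods at distance $k$ are separated with probability at most $\min(1,kp)$. Hence
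\begin{equation}\label{eq:cut}
\Big|Ee^{iv'V}-E_{\mathcal J}\prod_{J\in\mathcal J}\phi_J\Big|\le16\,v'\Omega v\sum_{k\ge1}\min(1,kp)\Theta_k.
\end{equation}
The last sum tends to zero with $p$.

\step2 We bound $\Delta_J$. For $M\ge1$, let $\Theta(M)=\sum_k\int_0^{m_k}Q^2\mathbf 1\{Q>M\}$, which tends to zero as $M\to\infty$. In $\zeta_u^0$, set each summand to zero if it exceeds $M$ times its standard deviation in absolute value, and then center it. Call the resulting sum $\zeta_u^1$. Applying \eqref{eq:rio} to the discarded parts, with $Q\mathbf 1\{Q>M\}$ in place of $Q$, gives
\[
\|\zeta_u^0-\zeta_u^1\|_2^2\le8\Theta(M)\sigma_J^2.
\]
In particular $\|\zeta_u^1\|_2\lesssim\sigma_J$, and $E|\psi(\zeta_u^0)-\psi(\zeta_u^1)|\lesssim\sqrt{\Theta(M)}\,\sigma_J^2$ by \eqref{eq:psi}.

Since $|\zeta_u^1|\le2M\sqrt\ell\,\sigma_J$, we have $|\psi(\zeta_u^1)|\le2M^2\ell\sigma_J^2$ and $E|\psi(\zeta_u^1)|^2\lesssim M^2\ell\sigma_J^4$. The autocovariances of $\psi(\zeta_u^1)$ are thus $O(M^2\ell\sigma_J^4)$ at lags below $\ell$, and $O(m_kM^4\ell^2\sigma_J^4)$ at lag $\ell-1+k$. As $\sum_km_k\le\Theta$, the average over $u$ has variance $O(M^4\ell^2\sigma_J^4/n)$. Lemma~\ref{lem:wrap} with $b=1$ now yields
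\begin{equation}\label{eq:block}
E|\Delta_J|\lesssim\big(\sqrt{\Theta(M)}+M^2\ell/\sqrt n\big)\sigma_J^2.
\end{equation}

\step3 We prove (a). We have $|\prod_J\widehat\phi_J-\prod_J\phi_J|\le\sum_J|\Delta_J|$, and the interval of $\mathcal J$ containing a given period has expected length at most $2/p$. Take $M=\max\{1,(np^2)^{1/8}\}$. Then \eqref{eq:boot}, \eqref{eq:cut} and \eqref{eq:block} give
\[
E\big|E^*e^{iv'V^*}-Ee^{iv'V}\big|\le\epsilon_n'\,v'\Omega v,
\]
where $\epsilon_n'\to0$ depends only on $Q$, $\{m_k\}$ and $\{p_n\}$. Integrating over $v\sim N(0,2jI_r)$ removes the dimension:
\begin{equation}\label{eq:lap}
E\big|E^*e^{-j\|V^*\|^2}-Ee^{-j\|V\|^2}\big|\le2j\epsilon_n',\qquad j=1,2,\dots.
\end{equation}

Fix $\epsilon>0$. Let $f_x(y)$ equal one for $y\le x$, equal zero for $y\ge x+\epsilon/2$, and be linear in between. On $y\ge0$ it is a continuous function of $e^{-y^2}\in[0,1]$. By \eqref{eq:lap} and the Weierstrass theorem, $E|E^*f_x(\|V^*\|)-Ef_x(\|V\|)|\to0$ uniformly over designs, for each $x\ge0$.

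Take a finite grid of mesh $\epsilon/2$ from $0$ to a point $x_0$ with $8\Theta/x_0^2\le\epsilon/2$. With probability tending uniformly to one, all these differences on the grid are at most $\epsilon/2$. Then
\[
\widehat F(x)\le F(x+\epsilon)+\epsilon/2,\qquad F(x)\le\widehat F(x+\epsilon)+\epsilon/2\qquad(x\le x_0).
\]
Since $F(x_0)\ge1-\epsilon/2$ by Lemma~\ref{lem:est}, both hold for all $x$ with $\epsilon$ in place of $\epsilon/2$.

For $\widehat\sigma$, apply \eqref{eq:block} with $\ell=1$ to $\lambda$ times a row of $G_t$. Divide by $\lambda^2$, let $\lambda\to0$ using Fatou's lemma, and sum over rows and periods. This gives $E|\widehat\sigma^2-1|\to0$ uniformly. Letting $\epsilon$ decrease slowly with $n$ proves (a).

\step4 Let $q_u$ be the $u$-quantile of $F$. On the event in (a),
\[
q_{1-\alpha-\epsilon_n}-\epsilon_n\le\widehat q\le q_{1-\alpha+\epsilon_n}+\epsilon_n.
\]
If a level falls outside $(0,1)$, or if $\epsilon_n>1/2$, the corresponding size bound is trivial. Under $H_0$, $\widehat\gamma-d=V$. In (b), $\delta\widehat\sigma\ge\epsilon_n$ on the event, so rejection implies $\|V\|>q_{1-\alpha-\epsilon_n}$, which has probability at most $\alpha+\epsilon_n$. For (c), use
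\[
\Pr(\|V\|>q_u-\epsilon_n)\le1-u+\omega(\epsilon_n),\qquad\Pr(\|V\|>q_u+\epsilon_n)\ge1-u-\omega(\epsilon_n).
\]
Adding the probability that the event fails completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:old}]
Let $\widehat u_t=(I-\widehat B)(Y_t(0)-\bar Y)$ and $\widehat R_s=C(\sum_jA_j'\widehat MA_j)^{-1}A_s'(I-\widehat B)'$. The assumptions of CLW give three facts. First, $\widehat R_s$ has a non-random probability limit $R_s$. Second, $\max_{t\le T+S}\|\widehat u_t-u_t\|=o_p(1)$ for a stationary ergodic $u_t$ with finite variance. Third, the distribution function of $\|\sum_sR_su_s\|$ is continuous and increasing at its $(1-\alpha)$-quantile $q$. Their critical value converges to $q^2$.

We have $V^*=\sum_s\widehat R_s(\widehat u^*_{n+s}-\bar u^*)$, where $\bar u^*$ is the mean of the first $n$ resampled residuals. Resampled residuals have mean zero, and are independent when a restart separates them. Hence
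\[
E^*\|\bar u^*\|^2\le\frac2{np}\cdot\frac1n\sum_{t\le n}\|\widehat u_t\|^2=o_p(1).
\]
The law of the last $S$ resampled periods is within total variation distance $Sp+S/n$ of that of a uniformly chosen pre-treatment window. By the ergodic theorem, the conditional law of $V^*$ converges weakly, in probability, to that of $\sum_sR_su_s$. So $\widehat q\to q$ in probability. The error $\widehat\gamma-\gamma=\sum_s\widehat R_s\widehat u_{T+s}$ has the same limit law.
\end{proof}

\begin{lemma}\label{lem:markov}
Suppose Assumption~\ref{as:rate} holds. Let $F_J$ and $\widehat F_J$ be the distribution functions with characteristic functions $\phi_J$ and $\widehat\phi_J$. Then
\[
\|\Delta_J(\lambda)\|_{2a}\lesssim h(\ell)\min(1,\lambda^2\sigma_J^2),\qquad\big\|\sup_x|\widehat F_J(x)-F_J(x)|\big\|_a\lesssim h(\ell).
\]
\end{lemma}

\begin{proof}
Assume $\sigma_J>0$, since otherwise both differences vanish. Let $\Pi$ be the projection on constant functions. Interpolation between $L^2$ and $L^\infty$ shows that $P^k-\Pi$ has norm at most $2\rho^{2k/b}$ on $L^b$, for $b\ge2$.

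Let $Z_t$ be mean-zero functions of the state at time $t$, and let $\mathcal F_t$ be the filtration of the chain. Write $Z_t=\sum_{k\ge0}(E[Z_t|\mathcal F_{t-k}]-E[Z_t|\mathcal F_{t-k-1}])$. For fixed $k$ the terms are martingale differences in $t$, with norms at most $4\rho^{2k/b}\|Z_t\|_b$. Burkholder's inequality, summed over $k$, gives the case $\ell=1$ of
\begin{equation}\label{eq:mom}
\Big\|\sum_tZ_t\Big\|_b^2\lesssim\ell\sum_t\|Z_t\|_b^2.
\end{equation}
If $Z_t$ depends on the states at $t+1,\dots,t+\ell$, the same argument applies within each residue class of $t$ modulo $\ell$. Summing over the classes gives \eqref{eq:mom} in general.

Thus Lemma~\ref{lem:wrap} applies with $b=2a$. Together with \eqref{eq:mom} for the centered $\psi(\lambda\zeta_u^0)$, it gives $\|\Delta_J\|_{2a}\lesssim h(\ell)\lambda^2\sigma_J^2$. Also,
\[
|\Delta_J|\le\Big|\frac1n\sum_ue^{i\lambda\zeta_u^0}-\phi_J\Big|+\frac{2\ell}n+|\phi_J|\,|\lambda\bar\zeta|,
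\]
and $|\lambda\phi_J(\lambda)|\sigma_J\lesssim1$ by Assumption~\ref{as:rate}(c). So $\|\Delta_J\|_{2a}\lesssim h(\ell)$, and the first claim follows.

For the second, we may assume $\ell\le n$. Fourier inversion shows that $\xi_J$ has a density bounded by $\sqrt\kappa/(2\sigma_J)$. Centering and wrapping therefore contribute $O(h(\ell))$, and it remains to treat the empirical distribution of the uniform variables $F_J(\zeta_u^0)$. Split them into residue classes modulo $\ell$. A class has $m\ge n/(2\ell)$ members, and its past and future at lag $k$ have maximal correlation at most $\rho^k$. For stationary centered variables with this property, the inequality of \citet{Shao} states that, for $b\ge2$,
\[
\Big\|\sum_{t=1}^mZ_t\Big\|_b\lesssim m^{1/2}\|Z_1\|_2+m^{1/b}\|Z_1\|_b.
\]
Take $b=4a$ and apply it to centered indicators of the $2^j$ dyadic intervals of length $2^{-j}$. The largest absolute centered count, divided by $\sqrt m$, has $L^b$ norm $O(2^{-j(1/2-1/b)}+m^{1/b-1/2})$. Every interval $[0,x]$ lies between two dyadic initial intervals of level $\lceil\log_2m\rceil$ whose lengths differ by at most $1/m$. Each of these is a union of at most one dyadic interval per level. The bounds sum over levels to $O(1)$. So the Kolmogorov error of a class has norm $O(m^{-1/2})$, and averaging over classes finishes the proof.
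\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $g_t=G_t'$, so that $\sum_t\sigma_t^2=1$. We may assume that $n$ is large enough that $D\le n$. For an interval $I$ and complex $z$, define
\[
\Psi_I(z,\lambda)=\sum_{\mathcal J}z^{|I|-|\mathcal J|}(1-z)^{|\mathcal J|-1}\prod_{J\in\mathcal J}\phi_J(\lambda),
\]
where the sum is over partitions of $I$ into intervals, and $\Psi_\emptyset=1$. Define $\widehat\Psi_I$ in the same way from $\widehat\phi_J$. We drop the subscript when $I=\{1,\dots,L\}$. By \eqref{eq:boot}, $\widehat\Psi=\sum_k\widehat c_kz^k$. Write $\Psi=\sum_kc_kz^k$, and note that $\Psi(1,\lambda)=Ee^{i\lambda V}$. Put $e_I=\sum_{t\in I}\min(1,\lambda^2\sigma_t^2)$.

\step1 We bound these polynomials in the complex plane. Let $U_t$ be multiplication by $e^{i\lambda x_t}$, viewed as a function of the state, and let $P_z=zP+(1-z)\Pi$. Expanding each $P_z$ shows that, for $I=\{j,\dots,j'\}$,
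\begin{equation}\label{eq:op}
\Psi_I=\Pi\,U_jP_zU_{j+1}P_z\cdots P_zU_{j'}1.
\end{equation}
The operator $P_z$ is the identity on constants and equals $zP$ on their orthogonal complement, which it preserves. It is therefore a contraction of $L^2$ when $|z|\le1/\rho$. The $U_t$ are unitary. The same representation holds for $\widehat\Psi_I$, with $P$ the cyclic shift on $n$ points and $U_t$ multiplication by $u\mapsto e^{i\lambda g_t'(X_u-\bar X)}$. Hence
\begin{equation}\label{eq:disc}
|\Psi_I|\le1\quad(|z|\le1/\rho),\qquad|\widehat\Psi_I|\le1\quad(|z|\le1).
\end{equation}

For real $z\in[0,1/2]$, the weights on partitions are probabilities. Assumption~\ref{as:rate}(c) gives $|\Psi_I|\le(1+\lambda^2\sigma_I^2/\kappa)^{-1}$, and \eqref{eq:mom} gives $|\Psi_I-1|\lesssim\lambda^2\sigma_I^2$. The events that $\{t\}$ is a block have probability at least $1/4$, and are independent over $t$ of one parity. Since $1-|\phi_{\{t\}}|\ge c\min(1,\lambda^2\sigma_t^2)$, choosing the better parity gives $|\Psi_I|\le\exp(-ce_I)$.

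We now use the two-constants theorem \citep[Theorem 4.3.7]{Ransford} on the disc of radius $1/\rho$ slit along $[0,1/2]$. It provides $\nu_0(\rho)>0$ with the following property. A polynomial bounded by one for $|z|\le1/\rho$, and by $\epsilon\le1$ on $[0,1/2]$, is bounded by $\epsilon^{\nu_0}$ for $|z|\le1$. Apply it to $\Psi_I$ and $(\Psi_I-1)/2$. For some constant $\nu\in(0,1]$ and all $|z|\le1$, we obtain
\begin{equation}\label{eq:damp}
|\Psi_I|\lesssim\exp(-\nu e_I)(1+\lambda^2\sigma_I^2)^{-\nu},\qquad|\Psi_I-1|\lesssim(|\lambda|\sigma_I)^\nu.
\end{equation}

\step2 We bound $\widehat\Psi_I-\Psi_I$ at $z=z_y=e^{-(1+iy)/D}$, for $y\in\R$. For an interval $J\subseteq I$, let $J^-$ and $J^+$ be the parts of $I$ before and after $J$. Let $\theta_J$ be $z^{|J|-1}$ times one factor $1-z$ for each nonempty set among $J^-$ and $J^+$. Telescoping the product for each partition gives the exact identity
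\begin{equation}\label{eq:duh}
\widehat\Psi_I-\Psi_I=\sum_{J\subseteq I}\theta_J\,\widehat\Psi_{J^-}\,\Delta_J\,\Psi_{J^+}.
\end{equation}
Put $\epsilon_y=(1+y^2)\sqrt{D/n}$. Among the intervals of length $\ell$ that contain a given $t$, at most $\ell$ have two nonempty sides and at most two have one. Only $J=I$ has none. Since $|1-z|\le\sqrt{1+y^2}/D$,
\begin{equation}\label{eq:count}
\begin{split}
\sum_{J\ni t}|\theta_J|h(|J|)&\le\sum_{\ell\ge1}e^{-(\ell-1)/D}h(\ell)\big(\ell|1-z|^2+2|1-z|\big)+\sup_\ell e^{-(\ell-1)/D}h(\ell)\\
&\lesssim\epsilon_y.
\end{split}
\end{equation}
For $t\in I$, define the nonnegative numbers
\[
b_t=\exp(-\nu e_{I\cap(t,\infty)})-\exp(-\nu e_{I\cap[t,\infty)}).
\]
They telescope, and $\min(1,\lambda^2\sigma_J^2)=\min(1,e_J)$. Therefore
\[
\min(1,\lambda^2\sigma_J^2)\exp(-\nu e_{J^+})\lesssim\sum_{t\in J}b_t,\qquad\sum_{t\in I}b_t\le\min(1,\lambda^2).
\]
Lemma~\ref{lem:markov} and \eqref{eq:count} now give
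\begin{equation}\label{eq:key}
\sum_{J\subseteq I}|\theta_J|\,\|\Delta_J\|_{2a}\exp(-\nu e_{J^+})\lesssim\epsilon_y\min(1,\lambda^2).
\end{equation}
This bound does not depend on the length of $I$. With \eqref{eq:disc}--\eqref{eq:duh}, it shows that $\|\widehat\Psi_I-\Psi_I\|_{2a}\lesssim\epsilon_y$ for every $I$.

\step3 We pass to distribution functions. Letting $\lambda\to0$ in Lemma~\ref{lem:markov} with $\ell=1$, and summing over periods, gives $\|\widehat\sigma^2-1\|_a\lesssim n^{-1/2}$. The event $\widehat\sigma\notin[1/2,2]$ thus has probability $O(n^{-a/2})$. Since $|\widetilde F-F|\le1$, we may discard it. For a function $f$ of $\lambda$, put
\[
\mathcal N(f)=\mathbf 1\{1/2\le\widehat\sigma\le2\}\,\sup_{x\ge0}\Big|\frac1\pi\int f(\lambda)\frac{\sin\lambda x}\lambda e^{-\lambda^2\widehat\sigma^2/(2n^2)}d\lambda\Big|.
\]
Minkowski's inequality gives
\begin{equation}\label{eq:inv}
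\|\mathcal N(f)\|_a\le\int\|f(\lambda)\|_a\,e^{-\lambda^2/(8n^2)}\frac{d\lambda}{|\lambda|}.
\end{equation}
Using \eqref{eq:inv} directly would lose a logarithm, so we split \eqref{eq:duh}, with $I=\{1,\dots,L\}$, into four parts. Let $\Gamma_J=\Psi_{J^-}\Psi_{J^+}$ and $\bar\sigma_J^2=1-\sigma_J^2$. Then $\widehat\Psi-\Psi=R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&=\sum_J\theta_J(\widehat\Psi_{J^-}-\Psi_{J^-})\Delta_J\Psi_{J^+},&
R_2&=\sum_{\sigma_J^2\le1/2}\theta_J\Delta_J\Gamma_J,\\
R_3&=\sum_{\sigma_J^2>1/2}\theta_J\Delta_J\big(\Gamma_J-e^{-\lambda^2\bar\sigma_J^2/2}\big),&
R_4&=\sum_{\sigma_J^2>1/2}\theta_J\Delta_Je^{-\lambda^2\bar\sigma_J^2/2}.
\end{align*}

By H\"older's inequality and Step 2, $\|R_1\|_a\lesssim\epsilon_y^2\min(1,\lambda^2)$. So $\|\mathcal N(R_1)\|_a\lesssim\epsilon_y^2\log n$.

By \eqref{eq:damp}, $|\Gamma_J|\lesssim\exp(-\nu e_{J^+})(1+\lambda^2\bar\sigma_J^2)^{-\nu}$. With \eqref{eq:key}, this gives $\|R_2\|_a\lesssim\epsilon_y\min(\lambda^2,|\lambda|^{-2\nu})$. So $\|\mathcal N(R_2)\|_a\lesssim\epsilon_y$.

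For the last two parts, \eqref{eq:count} gives
\[
\sum_{\sigma_J^2>1/2}|\theta_J|h(|J|)\le2\sum_t\sigma_t^2\sum_{J\ni t}|\theta_J|h(|J|)\lesssim\epsilon_y.
\]
By \eqref{eq:damp}, the bracket in $R_3$ is $O(\min\{|\lambda|\bar\sigma_J,(|\lambda|\bar\sigma_J)^{-1}\}^\nu)$, and it vanishes if $\bar\sigma_J=0$. The integral of its modulus against $d\lambda/|\lambda|$ is bounded by a constant. So $\|\mathcal N(R_3)\|_a\lesssim\epsilon_y$.

Finally, the integral that defines $\mathcal N(\Delta_Je^{-\lambda^2\bar\sigma_J^2/2})$ is the mass of $[-x,x]$ under the convolution of $\widehat F_J-F_J$ with a normal law. Its modulus is at most $2\sup|\widehat F_J-F_J|$. Lemma~\ref{lem:markov} gives $\|\mathcal N(R_4)\|_a\lesssim\epsilon_y$.

Since $\sqrt{D/n}\log n\lesssim1$, we conclude that
\begin{equation}\label{eq:samp}
\big\|\mathcal N\big((\widehat\Psi-\Psi)(z_y,\cdot)\big)\big\|_a\lesssim(1+y^2)^2\sqrt{D/n}.
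\end{equation}

\step4 We apply the taper. The function $e^xw(x)$ is smooth with compact support, so $e^xw(x)=\int e^{-ixy}\chi(y)dy$ for a rapidly decreasing $\chi$. Thus $w(k/D)=\int z_y^k\chi(y)dy$, and
\[
\sum_kw(k/D)(\widehat c_k-c_k)=\int(\widehat\Psi-\Psi)(z_y,\cdot)\,\chi(y)\,dy.
\]
By \eqref{eq:samp}, $\mathcal N$ of this function has $L^a$ norm $O(\sqrt{D/n})$.

For the bias, Cauchy's estimate and \eqref{eq:disc} give $|c_k|\le\rho^k$. For $k\ge1$, Cauchy's estimate on the unit circle and \eqref{eq:damp} give $|c_k|\lesssim\min(|\lambda|,|\lambda|^{-1})^\nu$. Inserting the geometric mean of these bounds in \eqref{eq:inv} yields
\[
\Big\|\mathcal N\Big(\sum_k\{1-w(k/D)\}c_k\Big)\Big\|_a\lesssim\sum_{k>D}\rho^{k/2}\lesssim n^{-1/2}.
\]
Last, putting $\sum_kc_k=Ee^{i\lambda V}$ in the braces of \eqref{eq:taper} gives the distribution function of $|V|$ after $V$ has been perturbed by independent normal noise with standard deviation $\widehat\sigma/n$. As $V$ has a bounded density, this differs from $F$ by $O(1/n)$. The first claim follows.

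Under $H_0$, $F(|\widehat\gamma-d|)$ is uniform. The size error is therefore at most $x+\Pr(\sup|\widetilde F-F|>x)$ for every $x>0$. Use Markov's inequality with $x=(\log n/n)^{a/(2a+2)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
(a) Under $H_0$, the statistic is distributed as $(1/S+1/T)\chi_1^2$. The placebo statistics depend only on the demeaned pre-treatment data, so they are independent of it. Each has mean $1/S-1/T$. Their empirical $(1-\alpha)$-quantile is at most their average divided by $\alpha$. The function $x\mapsto\Pr(\chi_1^2>x)$ is decreasing and convex, so Jensen's inequality gives the bound.

(b) The time-demeaned pre-treatment paths of the units are independent Gaussian points in a space of dimension $T-1$. With probability tending to one, two disjoint groups of other units each contain the path of unit 1 in the interior of their convex hull. On this event unit 1 is fitted perfectly.

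If a unit $j$ is not fitted perfectly, its fitted path lies on the boundary of the hull of the other paths. The path of unit 1 is interior to that hull, so $\widehat B_{j1}=0$. The placebo estimate in period $t$ is $\widehat M_{11}^{-1}\sum_j(I-\widehat B)_{j1}\widehat u_{j,t}$, and every term vanishes. The critical value is thus zero. The statistic is nonzero almost surely, because $y_{1,T+1}$ enters $\widehat\gamma$ with coefficient one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Let $\varepsilon_t$ be i.i.d.\ standard normal.

(a) We take $y_t=\varepsilon_t+\sum_{j\ge1}b_jZ_{j,t}$, where the $Z_j$ are independent stationary symmetric Markov chains on $\{-1,1\}$. We choose sample sizes $T_j$ inductively, with horizons $S_j$ and increasing $L_j=T_j+S_j$, starting from $L_0=1$. Chain $j$ switches with probability $(T_jS_j)^{-1/2}$, and $b_j=2^{-j}L_{j-1}^{-1/2}$.

Given the first $j-1$ chains, the two processes $\varepsilon_t+\sum_{i<j}b_iZ_{i,t}\pm b_j$ satisfy Assumption~\ref{as:main}. Choose $T_j$ so large that, under both, the power against every $\tau$ with $|\gamma|\ge b_j/2$ is at least $1-1/j$, and that $5\sqrt{T_j/S_j}\le1/j$.

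The probability that chain $j$ switches before treatment is at most $\sqrt{T_j/S_j}$, and so is the variance of its post-treatment average. Hence, with probability at least $1-1/j$, it is constant before treatment and its later average lies in $[-1/2,1/2]$. Given such a path, the process built from the first $j$ chains has the law of one of the two processes above with an effect satisfying $|\gamma|\ge b_j/2$.

The later chains shift the Gaussian noise by a vector of length at most $2^{-j}$, which changes probabilities by at most $2^{-j}$. The rejection probability at $T_j$ is therefore at least $(1-1/j)^2-2^{-j}$. The process is ergodic because a countable product of mixing processes is mixing in the ergodic-theoretic sense.

(b) Let $y_t=\varepsilon_t+bSZ_t$, with $Z_t$ i.i.d.\ Bernoulli with mean $1/(T+S)$. For each $s$, the event that $Z_{T+s}$ is the only nonzero $Z_t$ has probability at least $1/\{e(T+S)\}$. Given this event, the data have the law of Gaussian errors with an effect $bS$ in period $T+s$. These $S$ events are disjoint, so the powers against the $S$ alternatives sum to at most $e\alpha(T+S)$.
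\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor\log T/\{8\log(1/\rho)\}\rfloor$ and $b=1/(5\sqrt{Tm})$. From independent standard normal $\varepsilon_{j,t}$, define
\[
Z_{0,t}=\varepsilon_{0,t},\qquad Z_{j,t}=\rho Z_{j-1,t-1}+\sqrt{1-\rho^2}\,\varepsilon_{j,t}\quad(1\le j\le m).
\]
The vector $Z_t$ is a stationary Markov chain with law $N(0,I)$. The largest canonical correlation of $Z_t$ and $Z_{t+1}$ is $\rho$. For Gaussian vectors this equals the maximal correlation \citep{KR}, so Assumption~\ref{as:rate}(a) holds. We compare
\[
y_t=Z_{0,t}\qquad\text{and}\qquad y_t=Z_{0,t}+b\sum_{j=1}^m\rho^{-j}Z_{j,t}.
\]

The second process has variance $v_0=1+b^2\sum_{j=1}^m\rho^{-2j}$. Its autocovariance at lag $k$ is $v_k=b+b^2\sum_{j=1}^{m-k}\rho^{-2j}$ for $1\le k\le m$, and zero for $k>m$. Since $\rho^{-2m}\le T^{1/4}$, for large $T$ we have $1\le v_0\le1+b$ and $b\le v_k\le2b$ for $1\le k\le m$. Every covariance matrix of the process is thus within $6bm=o(1)$ of the identity in operator norm. In particular, both processes satisfy parts (b) and (c) of Assumption~\ref{as:rate}.

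For $2T$ observations, the squared Frobenius distance between the covariance matrices is at most $24Tmb^2\le1$. The Kullback--Leibler divergence is then at most $1/2$, and by Pinsker's inequality so is the total variation distance.

Under the first law, $V$ is centered normal with variance $2/T$. Under the second it is centered normal with variance
\[
\frac{2v_0}T+\frac2{T^2}\sum_{k=1}^m(2T-3k)v_k\ge\frac2T(1+bm).
\]
The two functions $F$ are therefore at distance at least $cbm$. The events that $\check F$ is within $cbm/3$ of each are disjoint, so under one of the laws the corresponding event fails with probability at least $1/4$. Finally, $bm$ is of order $\sqrt{\log T/T}$.
\end{proof}

\section{Primitive Assumptions}

In this section we verify the assumptions in factor models of any dimension. Let $f_t$ stack the common factors and the idiosyncratic errors. Its coordinates are independent processes with mean zero, variance one and $\|f_{j,t}\|_{4a}\le\kappa_0$. Each is a function of its own Markov chain satisfying Assumption~\ref{as:rate}(a), and these chains are independent. Examples are i.i.d.\ sequences and Gaussian AR(1) processes with coefficient in $[-\rho,\rho]$.

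\begin{condition}[stationary factors]\label{cond:st}
$Y_t(0)=\mu+\eta_t\iota+\Lambda f_t$ for an arbitrary loading matrix $\Lambda$.
\end{condition}

\begin{condition}[integrated factors]\label{cond:int}
Split $f_t$ into $f_t^0$ and $f_t^1$. Then $Y_t(0)=\mu_0+\mu_1t+\eta_t\iota+\Lambda_0f_t^0+\Lambda_1\sum_{u=1}^tf_u^1$ for arbitrary $\Lambda_0$ and $\Lambda_1$.
\end{condition}

\begin{lemma}\label{lem:prim}
The following hold with bounds that depend only on $\rho$, $a$ and $\kappa_0$.

(a) Condition~\ref{cond:st} implies Assumptions~\ref{as:main}(b)--(c) and~\ref{as:rate}(a)--(b). It also implies Assumption~\ref{as:rate}(c) if each coordinate is a Gaussian AR(1) process as above, or has an independent i.i.d.\ Gaussian or Laplace summand with variance at least $1/\kappa_0$.

(b) Under Condition~\ref{cond:st}, suppose $N_1$ coordinates are Gaussian AR(1) processes and the rest are i.i.d.\ over time. Then $\beta\le N_1\rho^{T-n-T_0}/\sqrt{1-\rho^2}$.

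(c) Condition~\ref{cond:int} implies Assumption~\ref{as:main}(b)--(c) for the differenced panel.
\end{lemma}

\begin{proof}
Absorb the cross-sectional mean of the factor terms into $\eta_t$, so that $X_t$ is a linear function of $f_t$.

(a) The joint transition operator is the tensor product of the individual ones, so its norm on mean-zero functions is at most $\rho$. By the Markov property we may take $m_k=\rho^k$. Each $v'X_0$ is a sum of independent variables, so the Marcinkiewicz--Zygmund inequality gives Assumption~\ref{as:rate}(b). We may then take $Q(u)=\kappa u^{-1/(4a)}$.

Under the extra condition, each coordinate satisfies $|E\exp(i\sum_tb_tf_{j,t})|\le(1+c\sum_tb_t^2)^{-1}$. For an AR(1) process this follows from the bound $(1-\rho)(1+\rho)^{-1}\sum_tb_t^2$ on the variance from below. For the noise it follows from the Gaussian and Laplace characteristic functions. Multiplying over coordinates and using $\prod_j(1+x_j)\ge1+\sum_jx_j$ gives Assumption~\ref{as:rate}(c).

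(b) Total variation distance is subadditive over independent coordinates, and the i.i.d.\ coordinates contribute zero. The past and future of an AR(1) coordinate at lag $k\ge1$ have mutual information at most $-\frac12\log(1-\rho^{2k})\le\rho^{2k}/\{2(1-\rho^2)\}$. Apply Pinsker's inequality.

(c) The differenced errors are linear in the independent coordinates of $f_t^1$ and $f_t^0-f_{t-1}^0$. The latter have variance at least $2(1-\rho)$ and $L^{4a}$ norm at most $2\kappa_0$. The argument in (a) applies with $m_k=\rho^{k-1}$.
\end{proof}

\end{document}
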